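\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\title{Indecomposable Finsler spaces with intransitive holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
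\maketitle

\begin{abstract}
By theorems of de Rham, Berger and Simons, a complete simply connected
Riemannian manifold whose holonomy group is not transitive on the unit sphere is
a product or a symmetric space of higher rank. In this paper we show that this
fails for Finsler spaces, in every dimension $n\geq 3$ and already at the level
of the underlying manifold. The sphere $S^3$ has a Finsler metric whose parallel
translation preserves a proper subbundle of the cotangent bundle, and which
shares its parametrized geodesics with an infinite dimensional family of
metrics. The flag manifolds $\mathrm{SU}(n)/T$, $n\geq3$, have homogeneous real
analytic Finsler metrics with intransitive holonomy. We also prove two splitting
theorems that mark the limits of these examples.
\end{abstract}

\section{Introduction}

The purpose of this paper is to show that the holonomy theorems of de Rham and
of Berger and Simons do not extend to Finsler spaces. All Finsler metrics are
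smooth and strongly convex on the whole slit tangent bundle. Our main result is

\begin{thm}\label{main}
Let $N$ be a closed connected manifold of positive dimension with a smooth
circle action, and let $M=S^3\times_{S^1}N\to S^2$ be the bundle associated to
the Hopf fibration. Then $M$ has a Finsler metric $F$ such that
\begin{description}
\item{\rm (1)}\quad the annihilator of the fibres is a parallel subbundle of
$T^*M$, and
\item{\rm (2)}\quad there is an infinite dimensional family of pairwise
non-proportional Finsler metrics with the same parametrized geodesics as $F$.
\end{description}
In each dimension $n\geq 3$, one of these manifolds is simply connected and is
diffeomorphic neither to a product nor to a symmetric space of rank $\geq 2$.
For $n=3$ it is $S^3$. Further, on $S^3$ property {\rm (2)} can be achieved with
reversible metrics, and some Finsler metric on $S^3$ has an affine involution
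that is not an isometry.
\end{thm}

Each of (1) and (2) implies that the holonomy group is not transitive on the
indicatrix. Transitivity is not restored by assuming that the metric is
homogeneous and analytic.

\begin{thm}\label{flag}
Let $T$ be a maximal torus of $\mathrm{SU}(n)$, $n\geq 3$. Then
$\mathrm{SU}(n)/T$ has an invariant real analytic Finsler metric whose holonomy
group preserves an $(n-1)$-dimensional torus in the indicatrix. This manifold is
diffeomorphic neither to a product nor to a symmetric space.
\end{thm}

In the Riemannian case, intransitive holonomy forces a product or a symmetric
space of higher rank, by de Rham \cite{DR52}, Berger \cite{BE55} and Simons
\cite{SI62}. Szab\'o \cite{SZ81,SZ06} carried this over to Berwald spaces. It
follows that on the indecomposable manifolds of Theorems \ref{main} and
\ref{flag}, every Berwald metric is Riemannian and has transitive holonomy.
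Lytchak \cite{LY12} described the affine maps from Riemannian manifolds to
arbitrary metric spaces, and there too the nontrivial examples come from
products and symmetric spaces.
\medskip

Deng and Wolf \cite{DW13} used the decomposition of symmetric Berwald spaces in
their study of Clifford translations and homogeneous quotients. They also used
Kobayashi's theorem \cite{KO55} that the affine transformations of a complete
irreducible Riemannian manifold of dimension $>1$ are isometries. They asked
whether the de Rham decomposition has an analogue for general Finsler spaces.
Since then it has been shown that Finsler holonomy groups are usually infinite
dimensional \cite{MN12,HMM20}. Elgendi and Muzsnay \cite{EM16} related the
metrics with given parametrized geodesics to holonomy invariant functions, and
Kert\'esz \cite{KE17} gave sufficient conditions for such a metric to be unique
up to scale. To our knowledge, no Finsler metric with intransitive holonomy was
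known on a closed simply connected manifold other than a product or a symmetric
space of higher rank.
\medskip

Theorem \ref{main} gives a negative answer to the question of Deng and Wolf,
read as a question about holonomy. It shows that Kobayashi's theorem fails as
well. The next result describes two situations in which a splitting does occur.

\begin{thm}\label{split}
Let $(M,F)$ be a closed connected Finsler manifold. Suppose that
\begin{description}
\item{\rm (1)}\quad $T^*M$ is the direct sum of two nonzero parallel
subbundles, or
\item{\rm (2)}\quad $\dim M=3$ and no holonomy orbit is open in the indicatrix.
\end{description}
Then the universal cover of $M$ has a complete Riemannian metric, uniformly
equivalent to $F$, which is a nontrivial Riemannian product.
\end{thm}

Thus the step of de Rham's argument that breaks down is the passage from a
parallel subbundle to a parallel complement. In dimension three our example is
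sharp. On $S^3$ its holonomy orbits are circles outside two arbitrarily small
caps of the indicatrix, and by (2) the caps cannot be removed. We do not know
whether, in dimension $\geq4$, the absence of open orbits forces a product or a
symmetric space.
\medskip

Section 2 collects the facts we need about parallel translation. In Section 3 we
prove Theorem \ref{split}. We also note there that the orthogonal products of
\cite{DW13} are always Berwald spaces, so that decompositions of that kind are
already covered by Szab\'o's theorem. Section 4 gives a Lie algebraic criterion
for an isotropy orbit to be holonomy invariant, and applies it to Toeplitz
matrices to prove Theorem \ref{flag}.
\medskip

The key to Theorem \ref{main} is in Section 5. There we construct a Finsler
metric on $S^2$ whose geodesics are also the trajectories of a second Lagrangian
in a magnetic field of nonzero total flux. In Section 6 that flux becomes the
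Euler class of the Hopf fibration.

\section{Preliminaries}

In this section we fix notation. General references are \cite{BCS00} and
\cite{SH01}.

\subsection{Parallel translation}

Let $(M,F)$ be a connected Finsler space with fundamental tensor $g_y$.
Geodesics always have constant speed. They are the extremals of $\int F^2dt$, and
they satisfy $\ddot x^i+2G^i(x,\dot x)=0$, where the $G^i$ are smooth for
$y\neq0$ and positively homogeneous of degree $2$. The generator $S$ of the
geodesic flow on $TM\setminus\{0\}$ is the spray. The horizontal distribution
$\cH$ is spanned by the vector fields
$$\frac{\partial}{\partial x^i}-\frac{\partial G^j}{\partial y^i}\,
\frac{\partial}{\partial y^j}.$$
It depends only on the spray, and $F$ is constant on horizontal curves.
Horizontal lifts of a curve in $M$ define parallel translation along it. This
map is positively homogeneous but in general not linear. Parallel translations
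along loops at $x$ form the holonomy group, which acts on the indicatrix
$\{y\in T_xM:F(y)=1\}$.

The Legendre transformation $y\mapsto g_y(y,\cdot)$ identifies
$TM\setminus\{0\}$ with $T^*M\setminus\{0\}$ and $F$ with the dual norm $F^*$.
We use it to translate covectors.

\begin{defn}
A subbundle of $T^*M$ is parallel if its set of nonzero elements is preserved by
parallel translation. A diffeomorphism of $M$ is affine if it preserves the
spray. The metric $F$ is affinely rigid if every Finsler metric with the same
spray is a constant multiple of $F$.
\end{defn}

If $F'$ has the same spray as $F$, then $F'/F$ is constant on horizontal curves.
So transitive holonomy implies affine rigidity.
\medskip

Let $\lambda=g_{ij}(y)y^idx^j$ and $\omega=d\lambda$. These correspond to the
canonical forms of $T^*M$. If $a^h$ and $a^v$ denote horizontal and vertical
lifts at $y$, then
\begin{equation}\label{omega}
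\omega(a^h+b^v,\,c^h+d^v)=g_y(b,c)-g_y(a,d),\qquad \omega(S,\cdot)=-F\,dF.
\end{equation}
In particular $\cH$ is Lagrangian. Write $E^\omega$ for the $\omega$-orthogonal
complement of a subspace $E$ of $T_y(TM)$. Then
\begin{equation}\label{coiso}
\cH\subset E\quad\Longleftrightarrow\quad E^\omega\subset\cH .
\end{equation}
Along a geodesic $\gamma$, a prime denotes the covariant derivative with
reference vector $\dot\gamma$. It is compatible with $g_{\dot\gamma}$. A
variation through geodesics with Jacobi field $J$ moves the velocity
$\dot\gamma$ in the direction $J^h+(J')^v$.

\subsection{Holonomy orbits}

Join two unit vectors if they lie on a piecewise smooth horizontal curve. We
call the resulting classes the orbits of $\cH$. They meet each indicatrix in the
orbits of the holonomy group. By Sussmann's theorem \cite{SU73} they are
immersed submanifolds, and their tangent spaces are spanned by a family of
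smooth vector fields. If $F$ is real analytic, then by Nagano's theorem
\cite{NA66} these tangent spaces are spanned by horizontal vector fields and
their iterated brackets.

\section{Product decompositions of Finsler spaces}

In an orthogonal product $M=M_1\times\dots\times M_s$ in the sense of
\cite{DW13}, the geodesics of $M$ project to geodesics of the factors. This
condition alone is very restrictive.

\begin{prop}
An orthogonal product of $s\geq2$ Finsler spaces of positive dimension is a
Berwald space.
\end{prop}

\begin{proof}
In product coordinates, the coefficients $G^i$ that belong to $M_1$ depend only
on $(x_1,y_1)$. They are smooth near a vector with $y_1=0$ and $y_2\neq0$, hence
smooth at $y_1=0$. Being homogeneous of degree $2$, they are quadratic in $y_1$.
The same holds for the other factors.
\end{proof}

For a general Finsler space one can therefore ask only for a splitting of the
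manifold, or of an auxiliary metric.
\medskip

\begin{proof}[Proof of Theorem \ref{split}]
(1) Let $E\subset T^*M$ be a parallel subbundle and $D\subset TM$ its
annihilator. Then $E$ is the common zero set of the functions
$\xi\mapsto\xi(X)$, where $X$ runs over the sections of $D$. The Hamiltonian
flows of these functions are the cotangent lifts of the flows of the $X$. By
(\ref{coiso}) they are horizontal along $E\setminus\{0\}$. So they preserve $E$
and the restriction of $F^*$ to $E$. In particular $D$ is integrable.

If $T^*M=E_1\oplus E_2$ with both summands parallel, we obtain local product
coordinates $(x_1,x_2)$ in which $E_i$ is spanned by $dx_i$, and in which
$F^*|_{E_i}$ does not depend on the other factor. The Binet--Legendre
construction \cite{MT12} assigns an inner product to each Minkowski norm,
smoothly and equivariantly under linear isomorphisms. Apply it to each
$F^*|_{E_i}$, and declare $E_1\perp E_2$. This gives a Riemannian metric on $M$
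that is locally a product. Since $M$ is closed, the metric is complete and
uniformly equivalent to $F$, and de Rham's theorem applies to the universal
cover.
\smallskip

(2) The tangent space of an orbit of $\cH$ is the sum of $\cH$ and a vertical
subspace, which by hypothesis has dimension $\leq1$. If that dimension were
always $1$, these subspaces would form a smooth line field on each indicatrix.
That is impossible on a $2$-sphere. So some orbit is an integral manifold of
$\cH$. It covers $M$, because parallel translation exists along every curve.
Hence the universal cover has a parallel unit vector field $Y$.

The Chern connection $\nabla$ with reference vector $Y$ is torsion free and
satisfies
$$X\,g_Y(U,V)=g_Y(\nabla_XU,V)+g_Y(U,\nabla_XV)+2C_Y(\nabla_XY,U,V),$$
where $C$ is the Cartan tensor. Since $\nabla Y=0$, it is the Levi-Civita
connection of $g_Y$. The metric $g_Y$ is uniformly equivalent to $F$, hence
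complete, and it splits off a line tangent to $Y$.
\end{proof}

\begin{cor}\label{s3}
For every Finsler metric on $S^3$, all holonomy orbits have positive dimension
and at least one is open. Every real analytic Finsler metric on $S^3$ is
affinely rigid.
\end{cor}

\begin{proof}
The first statement follows from the proof of (2), since $S^3$ has no line
factor. If $F$ is analytic, then brackets of horizontal fields span the tangent
space of the unit sphere bundle at the points of an open orbit. By analyticity
they do so on a dense set. So a smooth function on that bundle which is constant
on horizontal curves is constant.
\end{proof}

\begin{rem}{\rm
On an even dimensional sphere the holonomy of every Finsler metric is
transitive. Translate a unit vector from the north pole along all meridians. The
terminal vectors define a map from the sphere of meridians to the indicatrix at
the south pole. By the Poincar\'e--Hopf theorem it has degree $\pm2$, so it is
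onto, and its image lies in one holonomy orbit. Thus the examples below cannot
be obtained by local modification of a metric on an arbitrary manifold.}
\end{rem}

\section{Holonomy of compact homogeneous Finsler spaces}

Let $G$ be a compact Lie group and $F$ an invariant Finsler metric on $M=G/H$.
Identify the tangent space at the base point $o$ with $\m=\g/\h$, and write
$\bar a$ for the image in $\m$ of $a\in\g$. Fix $v\in\g$ with $F(\bar v)=1$, and
put
$$B(a,b)=g_{\bar v}(\bar a,\bar b),\qquad \eta=B(v,\cdot),$$
$$\g_\eta=\{a\in\g:\eta([a,\g])=0\},\qquad \fc=\h+[v,\h].$$

\begin{prop}\label{criterion}
Suppose that $v\in\g_\eta$, that $[v,\fc]\subset\fc$, that $\g=\g_\eta+\fc$, and
that the restriction of $B$ to $\g_\eta$ is invariant under $\Ad(\exp tv)$ for
all $t$. Then the holonomy group at $o$ preserves the isotropy orbit
$H\cdot\bar v$.
\end{prop}

\begin{proof}
Let $\cO=G\cdot\bar v\subset TM$. For $a\in\g$ let $\hat a\in T_{\bar v}\cO$ be
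the vector generated by $a$. Since $\lambda$ is $G$-invariant,
$\omega(\hat a,\hat b)=\pm\eta([a,b])$. Hence
\begin{equation}\label{null}
\hat a\in(T_{\bar v}\cO)^\omega\quad\mbox{for } a\in\g_\eta .
\end{equation}
The spray at $\bar v$ also lies in $(T_{\bar v}\cO)^\omega$, because $F$ is
constant on $\cO$. Thus the vertical vector $S-\hat v$ is $\omega$-orthogonal to
a subspace that projects onto $T_oM$, and by (\ref{omega}) it is zero. So
$\gamma(t)=\exp(tv)\cdot o$ is a geodesic. (This is the geodesic lemma of
\cite{LA07}.)

The Killing field of $a$ restricts to a Jacobi field $J_a$ along $\gamma$, with
$\hat a=J_a(0)^h+J_a'(0)^v$ and
\begin{equation}\label{inner}
g_{\dot\gamma(t)}(J_a(t),J_b(t))=B(e^{-t\ad v}a,\ e^{-t\ad v}b).
\end{equation}
Let $a\in\g_\eta$. By (\ref{omega}) and (\ref{null}),
\begin{equation}\label{symm}
g_{\bar v}(J_a'(0),\bar b)=g_{\bar v}(\bar a,J_b'(0))\quad\mbox{for all } b\in\g .
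\end{equation}
For $b\in\h$ we have $\bar b=0$ and $J_b'(0)=\overline{[b,v]}$. Hence
$B(\g_\eta,\fc)=0$. Both $\g_\eta$ and $\fc$ are invariant under $\ad v$, so
(\ref{inner}) vanishes for $b\in\fc$. For $b\in\g_\eta$ it is constant by
hypothesis. Therefore it is constant for every $b\in\g$, and the two sides of
(\ref{symm}) have sum zero. It follows that $J_a'(0)=0$, in other words that
$\hat a$ is horizontal.

The codimension of $\cO$ in $TM$ is the codimension of
$\bar\fc=T_{\bar v}(H\cdot\bar v)$ in $\m$. Since $\m=\bar\g_\eta+\bar\fc$, the
vectors in (\ref{null}) span a space of at least that dimension. So they span
$(T_{\bar v}\cO)^\omega$, and (\ref{coiso}) gives $\cH\subset T_{\bar v}\cO$. By
invariance $\cH$ is everywhere tangent to the compact submanifold $\cO$. Hence
horizontal curves that start in $\cO$ stay there.
\end{proof}

Now let $G=\mathrm{SU}(n)$. As maximal torus $H=T$ we take the circulant
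matrices in $G$; they are simultaneously diagonalized by the finite Fourier
transform. The elements of $\ft$ have constant diagonal and trace zero, so their
diagonal is zero. Put
$$v=i\,\mathrm{diag}(v_1,\dots,v_n),\quad v_j=\frac{n+1-2j}{n-1},\qquad
\eta(a)=-i\,a_{11}.$$
Then $\eta$ vanishes on $\ft$, so it is a linear form on $\m$, and $\eta(v)=1$.
The algebra $\g_\eta$ consists of the block diagonal matrices with blocks of
sizes $1$ and $n-1$. It contains $v$.

\begin{lem}\label{toeplitz}
The space $\fc=\ft+[v,\ft]$ consists of the skew-Hermitian Toeplitz matrices
with zero diagonal. It is invariant under $\ad v$, and $\g=\g_\eta\oplus\fc$.
Modulo scalar matrices, the function $t\mapsto\eta(\Ad(t)v)$ on $T$ has a unique
maximum point, at the identity, and that maximum is nondegenerate.
\end{lem}

\begin{proof}
Let $U_j$ be the matrix with ones on the $j$th diagonal and zeros elsewhere,
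$0<|j|<n$. These are eigenvectors of $\ad v$ with the distinct eigenvalues
$2ij/(n-1)$. The complexification of $\ft$ is spanned by the $U_j+U_{j-n}$,
$0<j<n$. So the complexification of $\fc$ is spanned by all the $U_j$. An
element of $\fc$ is determined by the off-diagonal entries of its first row,
which are arbitrary. This gives $\g=\g_\eta\oplus\fc$.

We have $\eta(\Ad(t)v)=\sum_j v_j|t_{1j}|^2$. A circulant matrix is determined
by its first row, so the first row embeds $T$ modulo scalars in
$\mathbb CP^{n-1}$. On $\mathbb CP^{n-1}$ the function
$\sum v_j|z_j|^2/|z|^2$ has a unique and nondegenerate maximum at
$[1:0:\dots:0]$.
\end{proof}

It remains to find a norm for which $\eta$ is the Legendre transform of
$\bar v$. This is a convex extension problem of the kind studied by Ghomi
\cite{GH01}. We also need to control second derivatives, so we argue directly.

\begin{lem}\label{norm}
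There is a $T$-invariant Minkowski norm $F$ on $\m$, real analytic off the
origin, such that $F(\bar v)=1$, $dF_{\bar v}=\eta$, and the restriction of $B$
to $\g_\eta$ is invariant under $\Ad(\exp tv)$.
\end{lem}

\begin{proof}
Choose an inner product on $\m=\bar\g_\eta\oplus\bar\fc$ for which the summands
are orthogonal, and which on $\bar\g_\eta\cong\g_\eta$ is the multiple of the
trace form with $|\bar v|=1$. For small $\varepsilon>0$ define
$$\phi(y)=\eta(y)+\varepsilon\big(|y|-\langle\bar v,y\rangle\big),\qquad
F_0(y)=\max_{t\in T}\phi(\Ad(t)y).$$
Then $F_0$ is convex, positively homogeneous and $T$-invariant. It is positive
off the origin, because linear forms on $\m$ have average zero over $T$. We have
$$\phi(\bar v)=1,\qquad d\phi_{\bar v}=\eta,\qquad
\Hess\phi_{\bar v}=\varepsilon\big(\langle\cdot,\cdot\rangle-
\langle\bar v,\cdot\rangle^2\big).$$
The function $t\mapsto\phi(\Ad(t)\bar v)$ is critical at the identity and is
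$C^2$-close to the function of Lemma \ref{toeplitz}. So it too has a unique and
nondegenerate maximum there, modulo scalars. By the implicit function theorem
$F_0$ is smooth near $\bar v$. Since $F_0\geq\phi$ with equality at $\bar v$, we
have $dF_0=\eta$ and $\Hess F_0\geq\Hess\phi$ at $\bar v$. Thus $F_0$ is smooth
and strongly convex on a conical neighborhood of $T\cdot\bar v$.

For $Z\in\ft$ and $a\in\g_\eta$, the mixed second derivative of
$\phi(\Ad(t)y)$ at $(1,\bar v)$ is
$$\eta([Z,a])+\Hess\phi_{\bar v}\big(\overline{[Z,v]},\bar a\big)=0 .$$
So the maximum point is stationary when $y$ moves in the direction $\bar a$, and
\begin{equation}\label{jet}
F_0(\bar v)=1,\qquad (dF_0)_{\bar v}=\eta,\qquad
(\Hess F_0)_{\bar v}=\Hess\phi_{\bar v}\ \mbox{ on }\bar\g_\eta .
\end{equation}

Next we smooth $F_0$. Average $F_0\circ A$ against a smooth probability density
on $\mathrm{GL}(\m)$ concentrated near the identity, average the result over
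$T$, and add a small invariant euclidean norm. This gives an invariant Minkowski
norm $F_1$, as $C^2$-close to $F_0$ as we wish on a fixed neighborhood of
$T\cdot\bar v$. Let $\chi$ be an invariant cutoff function, homogeneous of
degree $0$, supported in the cone over that neighborhood and equal to $1$ near
$T\cdot\bar v$. Then $\chi F_0+(1-\chi)F_1$ is an invariant Minkowski norm that
satisfies (\ref{jet}).

Restrict norms to a $T$-invariant euclidean sphere. Invariant polynomials are
dense in the invariant $C^2$ functions there. Hence they are dense in the closed
affine subspace of finite codimension defined by (\ref{jet}). Positivity and
strong convexity are open conditions, so there is an analytic invariant norm $F$
that satisfies (\ref{jet}). On $\g_\eta$ it has
$B=\Hess\phi_{\bar v}+\eta^2$, and this form is invariant under $\Ad(\exp tv)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flag}]
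By Lemmas \ref{toeplitz} and \ref{norm} and Proposition \ref{criterion}, the
holonomy group preserves $T\cdot\bar v$. This is a torus of dimension $n-1$ in a
sphere of dimension $n^2-n-1$.

The second Betti number of $G/T$ is $n-1\geq2$, while that of a compact
irreducible symmetric space is at most $1$. The real cohomology ring of $G/T$ is
generated by $H^2$, and the quadratic relations are the multiples of one
nondegenerate element $q\in\mathrm{Sym}^2H^2$. If $G/T$ were a product, the
K\"unneth formula would give $H^2=V_1\oplus V_2$ with both summands nonzero and
with $q$ in one of the $\mathrm{Sym}^2V_i$. Then $q$ would be degenerate.
\end{proof}

\section{Magnetic Lagrangians on the two-sphere}

Let $\Omega$ be the area form of the unit sphere $S^2$. By a Lagrangian on $S^2$
we mean a smooth function on $TS^2\setminus\{0\}$ that is positively homogeneous
of degree $1$. It need not be positive or convex. Its extremals remain extremals
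under orientation preserving changes of parameter.

\begin{prop}\label{magnetic}
There are Finsler metrics $f_\varepsilon$ and Lagrangians $b_\varepsilon$ on
$S^2$, depending smoothly on $\varepsilon$ near $0$, such that $f_0$ is the
round metric and the following holds. If $A$ is a local $1$-form with
$dA=\Omega$, then every geodesic of $f_\varepsilon$ in the domain of $A$ is an
extremal of $b_\varepsilon+\varepsilon A$.
\end{prop}

The proof uses the classical relation between Lagrangians with prescribed
extremals on a surface and $2$-forms on the space of those extremals; see
\'Alvarez Paiva and Berck \cite{AB10}. We keep two such $2$-forms fixed and
deform the incidence relation between points and curves.
\medskip

Let
$$\Sigma=\{(x,z)\in S^2\times S^2: x\cdot z=0\},\qquad \pi(x,z)=x,\qquad
p_0(x,z)=z .$$
The vector $u=z\times x$ identifies $\Sigma$ with the unit tangent bundle of
$S^2$. The fibres of $p_0$ are then the orbits of the geodesic flow. Put
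$\mu_0=u\cdot dx$ and $\theta=u\cdot dz$. Expanding in the orthonormal frame
$(x,u,z)$ gives
$$d\mu_0=-p_0^*\Omega,\qquad d\theta=\pi^*\Omega .$$
On a fibre of $\pi$, the form $\theta$ is the element of arc length of the great
circle $\{z:z\perp x\}$. We use it to orient the fibre, and write $\oint_x$ for
the integral over $\pi^{-1}(x)$.

A $1$-form on $\Sigma$ is semibasic if it vanishes on the fibres of $\pi$. If
$\oint_x\nu=0$ for all $x$, there is a unique function $h$, with mean zero on
each fibre, for which $\nu-dh$ is semibasic. Write $[\nu]=\nu-dh$. This
operation preserves smooth dependence on parameters.

Finally, put
$$r(z)=z_1^2+z_2^4-\tfrac{8}{15},\qquad \Omega_1=-\Omega,\qquad
\Omega_2=r\,\Omega_1 .$$
The function $r$ is even and has mean zero, so its integral over each hemisphere
is zero. It is not constant on any great circle. Indeed, its fourth Fourier
coefficient on a great circle vanishes only if that circle is $z_2=0$, and there
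$z_1^2$ is not constant.

\begin{lem}\label{forms}
For small $\varepsilon$ there are submersions $p_\varepsilon:\Sigma\to S^2$ and
semibasic $1$-forms $\mu_\varepsilon$ and $\sigma_\varepsilon$, depending
smoothly on $\varepsilon$ and with $p_0$, $\mu_0$ as above, such that
\begin{equation}\label{two}
d\mu_\varepsilon=p_\varepsilon^*\Omega_1,\qquad
d\sigma_\varepsilon+\varepsilon\,\pi^*\Omega=p_\varepsilon^*\Omega_2 .
\end{equation}
\end{lem}

\begin{proof}
Given functions $s_0,s_1$ on $S^2$, put $s(x,z)=s_0(x)+s_1(x)r(z)$ and define
$$P:[0,1]\times\Sigma\to S^2,\qquad P(t,x,z)=z\cos(ts)+x\sin(ts).$$
This is a homotopy from $p_0$ to $p=P(1,\cdot)$. The $1$-forms
$\nu_i=\int_0^1\iota_{\partial_t}P^*\Omega_i\,dt$ on $\Sigma$ satisfy
$$d\nu_i=p^*\Omega_i-p_0^*\Omega_i .$$
The integral $\oint_x\nu_i$ is the $\Omega_i$-area swept out by the fibre over
$x$. So it is a smooth function $I_i(x,s_0,s_1)$ of $x$ and of the two numbers
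$s_0(x)$, $s_1(x)$, and it vanishes at $s_0=s_1=0$. On the fibre we have
$dz=\theta\,u$, and $\Omega_1(x,u)=-1$ at the point $z$. To first order in
$(s_0,s_1)$, therefore, $I_1=-\oint_x s\,\theta$ and
$I_2=-\oint_x rs\,\theta$. The Jacobian of $(I_1,I_2)$ with respect to
$(s_0,s_1)$ at the origin is
$$\Big(\oint_x\theta\Big)\Big(\oint_x r^2\theta\Big)-\Big(\oint_x r\,\theta\Big)^2 .$$
It is positive for every $x$, because $r$ is not constant on any great circle.
By the implicit function theorem and the compactness of $S^2$, the equations
$$I_1=0,\qquad I_2=2\pi\varepsilon$$
have a solution $(s_0,s_1)$ that is smooth in $(x,\varepsilon)$ and vanishes at
$\varepsilon=0$. Let $p_\varepsilon$, $\nu_1$, $\nu_2$ correspond to this
solution. For small $\varepsilon$, $p_\varepsilon$ is a submersion.

Since $r$ has mean zero, $\Omega_2=d\beta$ for a $1$-form $\beta$ on $S^2$. By
Stokes' theorem on a hemisphere, $\oint_xp_0^*\beta=0$. So we can define
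$$\mu_\varepsilon=\mu_0+[\nu_1],\qquad
\sigma_\varepsilon=[\,p_0^*\beta+\nu_2-\varepsilon\theta\,].$$
These forms satisfy (\ref{two}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{magnetic}]
Choose vector fields $X_\varepsilon$ tangent to the fibres of $p_\varepsilon$,
smooth in $\varepsilon$, such that $X_0$ generates the geodesic flow. The map
that sends $m\in\Sigma$ to the direction of $\pi_*X_\varepsilon(m)$ is the
identity for $\varepsilon=0$, so it is a diffeomorphism for small $\varepsilon$.
For $0\neq y\in T_xS^2$, let $m(y)\in\pi^{-1}(x)$ be the point that is sent to
the direction of $y$.

The value of a semibasic form $\mu$ at a point over $x$ is a covector at $x$.
Thus $\mu$ defines a Lagrangian $L_\mu(y)=\mu_{m(y)}(y)$. A regular curve $c$ in
$S^2$ has the lift $\tilde c=m(\dot c)$, and
$$\int L_\mu(\dot c)\,dt=\int_{\tilde c}\mu .$$
If $c$ is the projection of an orbit of $X_\varepsilon$, then $\tilde c$ is that
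orbit. The first variation of the right hand side along a compactly supported
field $V$ is then $\int d\mu(V,X_\varepsilon)\,dt$. Hence $c$ is an extremal of
$L_\mu$ whenever $\iota_{X_\varepsilon}d\mu=0$.

By (\ref{two}), this applies to $\mu_\varepsilon$ and to
$\sigma_\varepsilon+\varepsilon\pi^*A$. Put $f_\varepsilon=L_{\mu_\varepsilon}$
and $b_\varepsilon=L_{\sigma_\varepsilon}$. Since $f_0$ is the round metric,
$f_\varepsilon$ is a Finsler metric for small $\varepsilon$. There is a
projected orbit in every direction, so up to parametrization these curves are
all the geodesics of $f_\varepsilon$. Each of them is an extremal of
$b_\varepsilon+\varepsilon A$.
\end{proof}

\section{Proof of Theorem $\mathbf{1.1}$}

We now feed Proposition \ref{magnetic} into the Kaluza--Klein construction, with
a connection that depends on the direction of motion in the base.

Give $N$ a Riemannian metric invariant under the circle. The generator $W$ of
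the action defines a vector field on $M$ tangent to the fibres. The standard
connection of the Hopf fibration has curvature a nonzero constant multiple of
$\Omega$. We normalize $W$ so that, in a local trivialization with points
$(x,q)\in S^2\times N$, the fibre component of a tangent vector
$y=(\dot x,\dot q)$ is
$$\dot q+A(\dot x)W,\qquad dA=\Omega .$$
For small $\varepsilon>0$ put
$$w=\varepsilon^2\big(\dot q+A(\dot x)W\big),\qquad Q=|\dot x|^2+|w|^2 .$$
Then $Q$ is a Riemannian metric on $M$ with small fibres. Where $\dot x\neq0$,
put
\begin{equation}\label{energy}
f=f_\varepsilon(\dot x),\qquad \zeta=w+\varepsilon\,b_\varepsilon(\dot x)W,\qquad
E=f^2+|\zeta|^2,\qquad \kappa=|\zeta|^2/f^2 .
\end{equation}
None of these depends on the trivialization.

\begin{lem}\label{common}
Every $y\in TM$ with $\dot x\neq0$ is the initial velocity of a curve on which
$f$ and $|\zeta|$ are constant, and which is an extremal of
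$\int\Psi(f^2,|\zeta|^2)\,dt$ for every smooth function $\Psi$.
\end{lem}

\begin{proof}
We work in a local trivialization. There
$\zeta=\varepsilon^2(\dot q+\ell(\dot x)W)$, where
$\ell=A+b_\varepsilon/\varepsilon$. To a curve $(x(t),q(t))$,
$0\leq t\leq t_1$, associate
$$\tau(t)=\int_0^t\ell(\dot x)\,dt,\qquad \tilde q(t)=\exp(\tau(t)W)\cdot q(t)\in N .$$
Since the circle acts by isometries, $|\zeta|=\varepsilon^2|d\tilde q/dt|$.

Take the curve with initial velocity $y$ for which $x(t)$ is a geodesic of
$f_\varepsilon$ and $\tilde q(t)$ is a geodesic of $N$. On it $f$ and $|\zeta|$
are constant, and it is an extremal of $\int f^2dt$. Consider a variation
supported in $(0,t_1)$. By Proposition \ref{magnetic}, $x(t)$ is an extremal of
$\ell$, so the first variation of $\tau(t_1)$ is zero. Hence the induced
variation field of $\tilde q$ vanishes at both ends. Since $\tilde q$ is a
geodesic, the first variation of $\int|\zeta|^2dt$ is zero.

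The partial derivatives of $\Psi$ are constant along the curve. So the first
variation of $\int\Psi(f^2,|\zeta|^2)\,dt$ is a linear combination of the two
first variations just considered.
\end{proof}

\noindent{\bf Construction of the metrics.}
Fix $0<\delta<1$. Let $\chi$ be a smooth function of $|\dot x|^2/Q$, equal to
$0$ where $|\dot x|^2\leq\delta Q/4$ and to $1$ where
$|\dot x|^2\geq\delta Q/2$. Define
\begin{equation}\label{metric}
F^2=Q+\chi\,(E-Q).
\end{equation}
Use $(\dot x,w)$ as linear coordinates on each tangent space. In these
coordinates $Q$ and $\chi$ do not depend on $\varepsilon$. On the support of
$\chi$ in the unit sphere $Q=1$, the function $E-Q$ and its first two fibre
derivatives are $O(\varepsilon)$, uniformly on $M$. Hence $F$ is a smooth,
strongly convex Finsler metric for small $\varepsilon$.

By (\ref{energy}) we have
$\sqrt\kappa=(1+O(\varepsilon))|w|/|\dot x|+O(\varepsilon)$. So for small
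$\varepsilon$ the open cone
$$\cU=\{y:\dot x\neq0,\ \kappa<1/\delta\}$$
satisfies
$$\{y\neq 0:|\dot x|^2\geq\delta Q\}\ \subset\ \cU\ \subset\
\{y:|\dot x|^2\geq\delta Q/2\}.$$
Fix such an $\varepsilon$. Then $F^2=E$ on $\cU$.

Let $\psi$ be a smooth function on $[0,\infty)$ with compact support in
$[0,1/\delta)$, and put
$$F_\psi^2=F^2\,(1+\psi(\kappa)),$$
where $\psi(\kappa)$ is extended by zero outside $\cU$. If $\psi$ is
$C^2$-small, $F_\psi$ is a Finsler metric. On $\cU$ it is a function of $f^2$
and $|\zeta|^2$. Its geodesics there are thus the curves of Lemma \ref{common},
which do not depend on $\psi$. Near every nonzero vector outside $\cU$ we have
$F_\psi=F$. So all the $F_\psi$ have the same spray. They agree on vectors
tangent to the fibres, so distinct ones are not proportional. This proves (2).

Each ratio $F_\psi/F$ is constant on horizontal curves. Since $\psi$ is
arbitrary, parallel translation preserves $\cU$ and the function $\kappa$ on it.
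In particular it preserves the cone $\zeta=0$. At a point of that cone, the
fibre derivative of $F^2/2$ is the pullback of the fibre derivative of
$f_\varepsilon^2/2$ at $\dot x$. So the Legendre transformation maps the cone
onto the set of nonzero covectors that annihilate the fibres. This proves (1).
\medskip

\noindent{\bf The underlying manifolds.}
If $N$ is the circle acting on itself, then $M=S^3$. This is not a product, and
a compact simply connected symmetric space of rank $\geq2$ has dimension
$\geq4$.

For $n\geq4$ take $N=S^{n-2}$, with the circle rotating one coordinate plane
once. Then $M$ is the unit sphere bundle of the sum of the Hopf line bundle and
a trivial bundle of positive rank. It is simply connected, and it has a section,
so the cohomology of $S^2$ injects into that of $M$. Hence $w_2(M)\neq0$, and
the mod $2$ cohomology of $M$ has total dimension $4$. If $M$ were a product,
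both factors would be simply connected mod $2$ homology spheres, and $w_2(M)$
would vanish. Also, $H^2(M;\mathbb R)$ contains a nonzero class with square
zero. On a compact irreducible symmetric space a nonzero harmonic $2$-form is
parallel, hence nondegenerate, so in dimension $\geq4$ its class has nonzero
square. Thus $M$ is not such a space.
\medskip

\noindent{\bf The sphere $S^3$.}
Here $w$ and $\zeta$ are real numbers, and $Q$ is a Berger metric. The level
sets of $\zeta/f$ in $\cU$ meet each indicatrix in circles. These are preserved
by parallel translation, and by Corollary \ref{s3} each is a single holonomy
orbit. They fill the indicatrix except for two caps contained in
$\{|\dot x|^2<\delta Q\}$.

For the last two assertions, let $\iota:TS^3\to TS^3$ be either $y\mapsto-y$ or
the differential of complex conjugation on $S^3\subset\mathbb C^2$. In both
cases $\iota$ is an involution that preserves $Q$ and changes the sign of $w$.
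Let $\chi$ now be a function of $w/|\dot x|$, with compact support in
$(0,\infty)$ and equal to $1$ on $[\frac12,3]$. Put $\Delta=\chi(E-Q)$ and
replace (\ref{metric}) by
$$F^2=Q+\Delta+\Delta\circ\iota .$$
For small $\varepsilon$ this is an $\iota$-invariant Finsler metric, and $F^2=E$
on the cone $1<\zeta/f<2$. Let $\psi\neq0$ be $C^2$-small with compact support
in $(1,2)$, and put $D=F^2\psi(\zeta/f)$. As before, Lemma \ref{common} shows
that $F^2+D$ has the same spray as $F^2$. Applying $\iota$, so does
$F^2+D\circ\iota$. The supports of $D$ and $D\circ\iota$ in the slit tangent
bundle are disjoint, so the same is true of $F^2+D+D\circ\iota$.

If $\iota(y)=-y$, the metrics $(F^2+D+D\circ\iota)^{1/2}$ form the required
family of reversible metrics. If $\iota$ comes from complex conjugation, then
conjugation preserves the spray of $(F^2+D)^{1/2}$ but not the metric itself.
This completes the proof of Theorem \ref{main}.
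\hfill\rule{0.5em}{0.5em}

\end{document}
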